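\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\tran}{\mathsf{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cza}{\mathcal{Z}_A}
\newcommand{\czb}{\mathcal{Z}_B}
\newcommand{\ssa}{\sigma^2_A}
\newcommand{\ssb}{\sigma^2_B}

\title{Sharp trace approximations for logistic regression\\ with crossed random effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schall's algorithm for logistic regression with crossed random effects needs traces of the inverse of a large matrix. \citet{gho} reach a cost of $O(N)$ per iteration, for $N$ observations, by inverting only the diagonal. They prove that the error is $o_p(R)$ for certain random designs with $R$ rows and $C$ columns, using the true weights. We give a condition on an arbitrary design that is necessary and sufficient for their conclusion. Throughout their sampling model we find the leading term of the error, which has exact order $R/(R+C)+R^2C/N^2$, and we give an $O(N)$ correction whose error tends to zero. We then treat estimated weights and compare the estimates themselves, on designs that need not be random or connected. In the sampling model, with $R\asymp N^\rho$ and $C\asymp N^\kappa$, the diagonal approximation changes the estimated row variance by $o_p(R^{-1/2})$ if and only if $3\rho+2\kappa<4$. The corrected method reproduces Schall's estimates to within $N^{-1+o(1)}$ for all $\rho,\kappa<1$.
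\end{abstract}

\section{Introduction}

Ratings of products by customers, and answers to questions by students, are indexed by two factors with many levels each. Such data fill $N$ cells of a table with $R$ rows and $C$ columns, often with $N\ll RC$. A standard model for a binary response makes the $Y_{ij}$ conditionally independent, with
\begin{equation}\label{eq:model}
\Pr(Y_{ij}=1\mid a,b)=\pi(\eta_{ij}),\qquad \eta_{ij}=x_{ij}^\tran\beta+a_i+b_j .
\end{equation}
Here $\pi(\eta)=e^\eta/(1+e^\eta)$, the dimension $p$ of $\beta$ is fixed, and the effects $a_i\sim\mathcal N(0,\ssa)$ and $b_j\sim\mathcal N(0,\ssb)$ are independent.

The penalized quasi-likelihood method of \citet{schall} and \citet{bc} avoids integrating over $a$ and $b$. Its variance updates use two numbers $\nu_A$ and $\nu_B$, which are scaled traces of blocks of the inverse of an $(R+C)\times(R+C)$ matrix. Dense inversion costs $\Omega(N^{3/2})$, so \citet{gho} replace the matrix by its diagonal. Their main result, Theorem 2 of that paper, says that the resulting error $\Delta_A$ in $\nu_A$ is $o_p(R)$. It concerns a random design with $R\asymp N^\rho$ and $C\asymp N^\kappa$, and its proof uses two preliminary results that assume $\max(2\rho+\kappa,\rho+2\kappa)<2$. The weights are the true ones. Estimated weights are discussed informally, and there is no theorem comparing the two estimators. We know of no later sharpening of this result.

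We answer three questions about the approximation. The first is when it works. For any design and weights we bound $\Delta_A$ above and below by quantities that cost $O(N)$ to compute. Let $N_i$ and $N_j$ be the numbers of observations in row $i$ and column $j$. At the true weights, our bounds show that $\Delta_A=o_p(R)$ if and only if the sum of $N_i^{-2}N_j^{-1}$ over observed cells is $o(R)$. For designs that fail this test, a random walk estimate has error $O_p(\sqrt R)$ at expected cost $O(N)$.

The second question is how large the error is. In the random design, for all $\rho,\kappa<1$, it is asymptotic to a sum of two explicit terms, of orders $R/(R+C)$ and $R^2C/N^2$. The condition $\max(2\rho+\kappa,\rho+2\kappa)<2$ turns out to describe exactly the range in which the errors in $\nu_A$ and $\nu_B$ add up to $1+o_p(1)$. In that range the approximation misplaces a single degree of freedom. For all exponents, a fixed number of extra passes over the data and one closed form term reduce the error to $o_p(1)$.

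The third question is what happens to the estimates. We show that the fitted effects are uniformly consistent when all row and column counts grow like a power of $N$, subject to conditions on the covariates. No connectivity is needed. We then show that the relative change in the estimate of $\ssa$ is $\Delta_A/R$ to first order. This is not always small compared to $R^{-1/2}$, the error that one would make if the $a_i$ were observed. In the random design the boundary is $3\rho+2\kappa=4$, and our correction removes it.

The paper is arranged as follows. Section~\ref{sec:notation} sets out notation and the sampling model. Section~\ref{sec:trace} studies the traces, first for arbitrary designs and then for sampled ones. Section~\ref{sec:est} handles estimated weights and compares the estimates. Section~\ref{sec:disc} describes what remains open. The proofs are in Appendix~\ref{sec:proofs}.

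We end this section with related work. Approximations of an inverse graph Laplacian by reciprocal degrees are studied by \citet{lrh} and, for two-way fixed effects, by \citet{jw}. Their spectral bounds are the closest relatives of our Theorem~\ref{thm:any}. Those bounds depend on a spectral gap, which the ridge penalty lets us avoid. \citet{ppz} show that, for some random designs with equal weights, the diagonally scaled precision matrix has only a few outlying eigenvalues. Our single degree of freedom is the effect of such an outlier. \citet{ks} estimate traces in crossed models by stochastic Krylov methods, and \citet{forest} estimate inverse traces from random spanning forests. Uniform consistency for the Rasch model with missing data is proved by \citet{chen} and \citet{peng}. There the effects are fixed, so the design must be connected. \citet{glz} find sharp sparsity thresholds for a different substitution, the Laplace approximation to the likelihood of a network model.

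\section{Notation and sampling models}\label{sec:notation}

Let $Z_{ij}=1$ if cell $(i,j)$ is observed and $Z_{ij}=0$ otherwise. We view the design as a bipartite graph whose vertices are the $R+C$ levels and whose edges are the observations. The letter $i$ always denotes a row, $j$ denotes a column, and $u,v,w$ denote levels of either kind. Level $v$ has $N_v\ge1$ observations, empty levels being dropped. The matrix $\cx\in\real^{N\times p}$ holds the covariates, and $\cza$ and $\czb$ are the incidence matrices of the two factors. Put $\nabla=[\cza:-\czb]$, so that $(\nabla g)_{ij}=g_i-g_j$.

Each observed cell has a weight $W_{ij}=W_{ji}\in[0,\bar w]$, and all other $W_{uv}$ are zero. The $N\times N$ diagonal matrix of weights is $\cw$. The \emph{true weights} are $Z_{ij}\pi'(\eta_{ij})$. Put $\lambda_A=\sigma_A^{-2}$ and $\lambda_B=\sigma_B^{-2}$, and let $\lambda_v$ equal $\lambda_A$ for rows and $\lambda_B$ for columns. Define
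$$W_v=\sum_uW_{vu},\qquad D_v=W_v+\lambda_v,\qquad \Lambda=\diag(\lambda_v),\qquad D=\diag(D_v).$$
Up to the sign of its off diagonal blocks, Schall's inverse matrix is
$$G=(\nabla^\tran\cw\nabla+\Lambda)^{-1}.$$
His row trace, its diagonal approximation and the error are
$$\nu_A=\lambda_A\sum_iG_{ii},\qquad \nu_A^{(0)}=\lambda_A\sum_i\frac1{D_i},\qquad \Delta_A=\nu_A-\nu_A^{(0)}.$$
The quantity called $\mathrm{Err}$ by \citet{gho} is $\ssa\Delta_A$. Every definition and result for rows has a counterpart for columns, written with subscript $B$.

The matrix $Q$ with entries $W_{uv}/D_u$ is nonnegative with row sums below one. Using this and $\nabla\bone=0$, we have
\begin{equation}\label{eq:basic}
G=\sum_{k\ge0}Q^kD^{-1},\qquad G_{uv}\ge0,\qquad \sum_vG_{uv}\lambda_v=1 .
\end{equation}

The sampling model is that of \citet{back,gho}. For a size parameter $S$, let $R=\lfloor S^\rho\rfloor$ and $C=\lfloor S^\kappa\rfloor$, where $\rho,\kappa\in(0,1)$ and $\rho+\kappa>1$. The $Z_{ij}$ are independent of each other and of the effects and responses, with
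\begin{equation}\label{eq:sampling}
\Pr(Z_{ij}=1)=p_{ij}\in[q,\Upsilon q],\qquad q=\frac S{RC},
\end{equation}
for a constant $\Upsilon\ge1$. The nominal row and column counts are $d_A=S/R$ and $d_B=S/C$. We write $d_v$ for the one that applies to $v$, and $d=\min(d_A,d_B)$. For a sequence of nonrandom designs we take $S=N$.

Fix a sequence $L\to\infty$ with $L=S^{o(1)}$. Weights and variances are \emph{admissible} if $\ssa$, $\ssb$ and the weights of all observed cells lie in $[1/L,L]$. We write $x\lesssim y$ for $|x|\le S^{o(1)}y$. The factor $S^{o(1)}$ is nonrandom. It may depend on $L$ and on fixed constants, but not on indices or on the choice of admissible weights and variances. We may therefore enlarge $L$ to any other sequence of size $S^{o(1)}$. If $x_{ij}^\tran\beta$ is bounded then $\max|\eta_{ij}|=O_p(\sqrt{\log S})$, so for a suitable $L$ the true weights are admissible with probability tending to one. Finally, $K$ denotes a constant that may change between uses, and $x\asymp_py$ means that $x/y$ and $y/x$ are both $O_p(1)$.

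\section{Trace approximations}\label{sec:trace}

\subsection{Arbitrary designs}

We begin by showing that the diagonal approximation is never wrong by more than a factor $1+\bar w\ssb$.

\begin{lemma}\label{lem:diag}
For every design and every row $i$,
$$0\le D_iG_{ii}-1\le\bar w\ssb\,W_i/D_i.$$
\end{lemma}
\begin{proof} See Appendix~\ref{pf:diag}. \end{proof}

Our bounds on the error use two sums over the observations,
$$\delta_A=\lambda_A\sum_{ij}\frac{W_{ij}^2}{D_i^2D_j}\qquad\text{and}\qquad\tau=\sum_{ij}\frac{W_{ij}^2}{D_iD_j}.$$

\begin{theorem}\label{thm:any}
For every design, all weights in $[0,\bar w]$ and all $\ssa,\ssb>0$,
$$\delta_A\le\Delta_A\le\min\Bigl\{\tau,\ \sqrt{\bar w\ssb\,\delta_A\,(R-\nu_A^{(0)})}\Bigr\}.$$
\end{theorem}
\begin{proof} See Appendix~\ref{pf:any}. \end{proof}

The theorem is deterministic, so it can be evaluated at the current weights in any iteration, at cost $O(N)$. All three bounds are attained in order. For disjoint, fully observed $n\times n$ blocks with equal weights, $\Delta_A$ and both upper bounds have order $R/n$, while $\delta_A$ has order $R/n^2$; see Appendix~\ref{pf:any}. In the sampling model with $2\rho+\kappa>2$, we will see that $\Delta_A/\delta_A\to1$.

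\begin{corollary}\label{cor:iff}
Take any sequence of nonrandom designs, with $x_{ij}^\tran\beta$ bounded, $\ssa,\ssb>0$ fixed, and the true weights. Let $\Gamma_A=\sum_{ij}Z_{ij}N_i^{-2}N_j^{-1}$. Then
$$\Gamma_A/K\le\e(\Delta_A)\le K\sqrt{R\,\Gamma_A}.$$
In particular, $\Delta_A=o_p(R)$ if and only if $\Gamma_A=o(R)$.
\end{corollary}
\begin{proof} See Appendix~\ref{pf:iff}. \end{proof}

The condition has a simple meaning. Call a row $k$-poor if it has at most $k$ observations and one of them lies in a column with at most $k$ observations. Such a row adds between $k^{-3}$ and $1$ to $\Gamma_A$, and any other row adds at most $1/k$. Thus $\Gamma_A=o(R)$ exactly when the fraction of $k$-poor rows tends to zero for each $k$. Customers with few ratings do no harm if they rate popular products.

When the condition fails we can still estimate $\nu_A$ at linear cost, using the classical random walk method described by \citet{fl}. Start an independent walk at each row $i$. From $u$ it moves to $v$ with probability $Q_{uv}$ and stops with probability $\lambda_u/D_u$. Let $V_i$ count its visits to $i$, including the first. Each step costs $O(1)$ after $O(N)$ work to build alias tables.

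\begin{proposition}\label{prop:mc}
For every design, $\lambda_A\sum_iV_i/D_i$ has mean $\nu_A$ and variance at most $(1+\bar w\ssb)\Delta_A\le(1+\bar w\ssb)R$. The expected total number of steps is at most $R+2\bar w\ssa N$.
\end{proposition}
\begin{proof} See Appendix~\ref{pf:mc}. \end{proof}

\subsection{Sampled designs}

Adding a constant to every $a_i$ and subtracting it from every $b_j$ leaves all $\eta_{ij}$ unchanged. The data say nothing about this direction, and the diagonal of the matrix does not reveal it. The rows' share of the corresponding degree of freedom is
$$\xi_A=\frac{R\lambda_A}{R\lambda_A+C\lambda_B},$$
and the columns' share is $\xi_B=1-\xi_A$.

The rest of the error is local. We remove it with the variance recursion of Gaussian belief propagation; see \citet{mjw}. For each observation and each of its two directions, set $M^{(0)}_{u\to v}=0$ and
\begin{equation}\label{eq:bp}
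M^{(s+1)}_{u\to v}=\frac{W_{uv}^2}{D_u-\sum_{w\ne v}M^{(s)}_{w\to u}},\qquad
\nu_A^{(s)}=\lambda_A\sum_i\frac1{D_i-\sum_jM^{(s)}_{j\to i}}.
\end{equation}
The sums in the denominators are over neighbors. By induction $0\le M^{(s)}_{u\to v}\le W_{uv}$, so the denominators are positive. Each sweep costs $O(N)$, and $s=0$ gives the diagonal approximation.

\begin{theorem}\label{thm:sampled}
Let $Z$ follow~\eqref{eq:sampling} and fix an integer $s\ge0$. With probability tending to one, simultaneously for all admissible weights and variances,
\begin{align}
\Delta_A-(\xi_A+\delta_A)&\lesssim\frac{\xi_A+\delta_A}{d},\label{eq:lead}\\
\nu_A-(\nu_A^{(s)}+\xi_A)&\lesssim\frac RS\Bigl(1+\frac{RC}{Sd^{s}}\Bigr).\label{eq:corr}
\end{align}
In particular, the error in~\eqref{eq:corr} is at most $S^{\rho-1+o(1)}\to0$ once
\begin{equation}\label{eq:sweeps}
s\ge\frac{\rho+\kappa-1}{1-\max(\rho,\kappa)}.
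\end{equation}
\end{theorem}
\begin{proof} See Appendix~\ref{pf:sampled}. \end{proof}

The weights here may depend on the design and the responses in any way. For the exponents $\rho=\kappa=0.56$ simulated by \citet{gho}, one sweep satisfies~\eqref{eq:sweeps}.

\begin{corollary}\label{cor:order}
Let $Z$ follow~\eqref{eq:sampling}, with $x_{ij}^\tran\beta$ bounded, $\ssa,\ssb>0$ fixed, and the true weights. Then $\delta_A\asymp_pR^2C/S^2$ and
$$\Delta_A\asymp_p\frac R{R+C}+\frac{R^2C}{S^2}.$$
Moreover $\Delta_A+\Delta_B\to1$ in probability if and only if $\max(2\rho+\kappa,\rho+2\kappa)<2$.
\end{corollary}
\begin{proof} See Appendix~\ref{pf:order}. \end{proof}

\section{Error with estimated weights}\label{sec:est}

Let $\theta=(\log\ssa,\log\ssb,\log\phi)$, where $\phi$ is a dispersion parameter. The \emph{fit at $\theta$} is the minimizer $(\hat\beta,\hat a,\hat b)$ of
\begin{equation}\label{eq:pql}
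\frac1\phi\sum_{ij}Z_{ij}\bigl(\log(1+e^{\eta_{ij}})-Y_{ij}\eta_{ij}\bigr)+\frac{\|a\|^2}{2\ssa}+\frac{\|b\|^2}{2\ssb}.
\end{equation}
It has means $\hat\mu_{ij}=\pi(\hat\eta_{ij})$ and weights $Z_{ij}\hat\mu_{ij}(1-\hat\mu_{ij})/\phi$, from which $\nu_A$ and $\nu_B$ are computed. The fixed points of Schall's algorithm are the solutions $\theta$ of
\begin{equation}\label{eq:fixed}
\begin{gathered}
\ssa=\frac{\|\hat a\|^2}{R-\nu_A},\qquad \ssb=\frac{\|\hat b\|^2}{C-\nu_B},\\
\phi=\frac{\sum_{ij}Z_{ij}(Y_{ij}-\hat\mu_{ij})^2/(\hat\mu_{ij}(1-\hat\mu_{ij}))}{N-p-(R-\nu_A)-(C-\nu_B)}.
\end{gathered}
\end{equation}
The \emph{approximate equations} replace each $\nu$ by $\tilde\nu$. We allow $\tilde\nu=\nu^{(0)}$, which is the method of \citet{gho}, and the corrected value $\tilde\nu=\nu^{(s)}+\xi$.

Suppose that the data follow~\eqref{eq:model} with fixed true parameters $\beta^0$ and $\theta^0$, where $\phi^0=1$, and with realized effects $a^0,b^0$. The entries of $\cx$ are bounded. Each covariate $\ell$ is classed as a row variable, depending only on $i$, a column variable, depending only on $j$, or a cell variable. We set $n_\ell=R$, $C$ or $N$ accordingly. An intercept is classed with the factor that has fewer levels. For an observed cell let $m_{ij}=\min(N_i,N_j)$, and let $m=\min_vN_v$. Our conditions are as follows.
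\begin{enumerate}
\item[(C1)] $m\ge N^{\epsilon_0}$ for some fixed $\epsilon_0>0$.
\item[(C2)] $\cx^\tran(I_N+\cza\cza^\tran+\czb\czb^\tran)^{-1}\cx\succeq L^{-1}\diag(n_1,\dots,n_p)$.
\item[(C3)] Either there are no cell variables, or $\max m_{ij}\le LN/(R+C)$.
\end{enumerate}
Condition (C2) says that generalized least squares would estimate each coefficient at its usual rate, up to the factor $L$. In the Stitch Fix model of \citet{gho} every covariate describes a client or an item. For such models (C3) is vacuous, and the counts may be very unequal.

\begin{theorem}\label{thm:est}
Take any sequence of nonrandom designs with $N\to\infty$ that satisfies (C1)--(C3), and let $\Theta=[-\log L,\log L]^3$. The following hold with probability tending to one.
\begin{enumerate}
\item[(a)] For every $\theta\in\Theta$ the fit exists, is unique, and satisfies
$$\|\hat\beta-\beta^0\|+\|\hat a-a^0\|_\infty+\|\hat b-b^0\|_\infty\lesssim m^{-1/2}.$$
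\item[(b)] Equations~\eqref{eq:fixed} have exactly one solution $\hat\theta$ in $\Theta$, and the approximate equations have exactly one solution $\tilde\theta$ in $\Theta$. Both converge in probability to $\theta^0$.
\item[(c)] Let $E_A=(\nu_A-\tilde\nu_A)/R$ and $E_B=(\nu_B-\tilde\nu_B)/C$, evaluated at $\tilde\theta$ and its fit. Then
$$\bigl\|\hat\theta-\tilde\theta-(E_A,E_B,0)\bigr\|+\bigl\|\hat\beta(\hat\theta)-\hat\beta(\tilde\theta)\bigr\|\lesssim m^{-1/2}\bigl(|E_A|+|E_B|\bigr).$$
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{pf:est}. \end{proof}

By part (a) the estimated weights are admissible, after enlarging $L$. In the sampling model we can therefore apply Theorem~\ref{thm:sampled} to them. Call the covariates \emph{nondegenerate} if they are nonrandom and bounded on the full $R\times C$ table, they include an intercept, and three covariance matrices over the full table have eigenvalues bounded away from zero. These are the covariances of the other row variables, of the other column variables, and of the cell variables after centering by rows and columns. Any of the three groups may be absent.

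\begin{corollary}\label{cor:est}
Let $Z$ follow~\eqref{eq:sampling} and let the covariates be nondegenerate. Then (C1)--(C3) hold with probability tending to one. For the diagonal approximation,
$$\frac{\hat\sigma_A^2}{\tilde\sigma_A^2}-1=(1+o_p(1))\,\frac{\xi_A+\delta_A}R\asymp_p\frac1{R+C}+\frac{RC}{S^2},$$
with $\xi_A$ and $\delta_A$ evaluated at the true weights and variances. Hence $\hat\sigma_A^2-\tilde\sigma_A^2=o_p(R^{-1/2})$ if and only if $3\rho+2\kappa<4$. For the corrected approximation with $s$ satisfying~\eqref{eq:sweeps},
$$\|\hat\theta-\tilde\theta\|+\|\hat\beta(\hat\theta)-\hat\beta(\tilde\theta)\|\le N^{-1+o(1)}$$
with probability tending to one.
\end{corollary}
\begin{proof} See Appendix~\ref{pf:corest}. \end{proof}

\section{Discussion}\label{sec:disc}

The diagonal approximation has error $o_p(R)$ unless a nonvanishing fraction of the rows are small and meet small columns. Theorem~\ref{thm:any} lets an analyst check its accuracy on the data at hand. In the sampling model, \eqref{eq:bp} and $\xi_A$ remove essentially all of the error at linear cost. That correction relies on the design being well connected, as the block example shows. Proposition~\ref{prop:mc} does not.

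Our results have three limits. We compare with Schall's estimator, so the bias of penalized quasi-likelihood itself remains. Theorem~\ref{thm:est} needs growing counts in both factors, although Theorem~\ref{thm:any} does not. Finally, we study solutions of the estimating equations, and we do not bound the number of backfitting and reweighting iterations needed to reach them.

\appendix
\section{Some proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:diag}}\label{pf:diag}

The lower bound follows from~\eqref{eq:basic}. For the upper bound, $1/G_{ii}$ is the minimum over $g$ with $g_i=1$ of
\begin{equation}\label{eq:energy}
g^\tran G^{-1}g=(\nabla g)^\tran\cw(\nabla g)+\sum_v\lambda_vg_v^2 .
\end{equation}
Keep only the observations in row $i$ and the penalties on row $i$ and the columns. Minimizing over each $g_j$ gives, with $c=\bar w\ssb$,
$$\frac1{G_{ii}}\ge\lambda_A+\sum_j\frac{W_{ij}\lambda_B}{W_{ij}+\lambda_B}\ge\lambda_A+\frac{W_i}{1+c}.$$
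Therefore $D_iG_{ii}-1\le cW_i/((1+c)\lambda_A+W_i)\le cW_i/D_i$.

\subsection{Proof of Theorem~\ref{thm:any}}\label{pf:any}

Let $W$ be the $R\times C$ matrix of weights and let $D_A,D_B$ be the two blocks of $D$. As in \citet{gho}, we work with
$$H=D_A^{-1/2}WD_B^{-1}W^\tran D_A^{-1/2}.$$
The row block of $G$ is the inverse of the Schur complement $D_A^{1/2}(I-H)D_A^{1/2}$. The quadratic form of that Schur complement is the minimum of~\eqref{eq:energy} over the column coordinates, so the complement is at least $\lambda_AI$. That is,
\begin{equation}\label{eq:key}
\lambda_AD_A^{-1}\preceq I-H.
\end{equation}
Let $H$ have eigenvalues $h_k\ge0$ and orthonormal eigenvectors $y_k$, and put $c_k=\lambda_Ay_k^\tran D_A^{-1}y_k$. By~\eqref{eq:key}, $0<c_k\le1-h_k$. Taking traces,
\begin{equation}\label{eq:spec}
\Delta_A=\sum_k\frac{c_kh_k}{1-h_k},\qquad\delta_A=\sum_kc_kh_k,\qquad\tau=\sum_kh_k .
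\end{equation}
Thus $\delta_A\le\Delta_A\le\tau$. By the Cauchy--Schwarz inequality,
$$\Delta_A^2\le\delta_A\sum_k\frac{c_kh_k}{(1-h_k)^2}\le\delta_A\sum_k\frac{h_k}{1-h_k}=\delta_A\sum_i(D_iG_{ii}-1).$$
Lemma~\ref{lem:diag} and the identity $\sum_iW_i/D_i=R-\nu_A^{(0)}$ complete the proof.

In the block example with common weight $\bar w$, each block has one nonzero $h_k$. As $n\to\infty$ it satisfies $1-h_k\sim(\lambda_A+\lambda_B)/(n\bar w)$, and $c_k\sim\lambda_A/(n\bar w)$. The orders stated after the theorem follow from~\eqref{eq:spec}.

\subsection{Proof of Corollary~\ref{cor:iff}}\label{pf:iff}

We have $e^{-|\eta|}/4\le\pi'(\eta)\le1/4$. So for observed cells $\e(W_{ij}^2)\ge1/K$, and $\e(W_{ij}^{-k})\le K$ for $k=2,4$. Since $D_v\le KN_v$, we get $\e(\delta_A)\ge\Gamma_A/K$. By convexity,
$$W_i^{-k}\le N_i^{-k-1}\sum_{j:Z_{ij}=1}W_{ij}^{-k},$$
so $\e(W_i^{-4})\le KN_i^{-4}$, and likewise $\e(W_j^{-2})\le KN_j^{-2}$. The Cauchy--Schwarz inequality now gives $\e(\delta_A)\le K\Gamma_A$. Theorem~\ref{thm:any} and Jensen's inequality give the stated bounds. By~\eqref{eq:basic}, $0\le\Delta_A/R\le1$, so this ratio tends to zero in probability if and only if its mean does.

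\subsection{Proof of Proposition~\ref{prop:mc}}\label{pf:mc}

By~\eqref{eq:basic}, the walk from $i$ makes $G_{iv}D_v$ visits to $v$ on average. The count $V_i$ is geometric with mean $D_iG_{ii}$, which proves unbiasedness. Its variance is $D_iG_{ii}(D_iG_{ii}-1)$. Lemma~\ref{lem:diag} and $\lambda_A\le D_i$ give
$$\sum_i\frac{\lambda_A^2}{D_i^2}\var(V_i)\le(1+\bar w\ssb)\sum_i\frac{\lambda_A}{D_i}(D_iG_{ii}-1)=(1+\bar w\ssb)\Delta_A.$$
Equation~\eqref{eq:basic} also gives $\sum_iG_{vi}\le\ssa$. The expected number of steps is therefore
$$\sum_i\sum_vG_{iv}(\lambda_v+W_v)\le R+\ssa\sum_vW_v\le R+2\bar w\ssa N.$$

\subsection{Proof of Theorem~\ref{thm:sampled}}\label{pf:sampled}

Give the walk $(v_0,\dots,v_k)$ in the design the mass
$$\prod_{l=1}^kW_{v_{l-1}v_l}\Big/\prod_{l=0}^kD_{v_l}.$$
By~\eqref{eq:basic}, $G_{ii}$ is the total mass of the closed walks from $i$. We will show that the long walks contribute $\xi_A$ to $\nu_A$, and we will count the short ones. Fix an even integer $t\ge4/(1-\max(\rho,\kappa))$, so that $d^{t/2}\ge S^2$. Call a closed walk \emph{acyclic} if the edges that it uses form a tree, and \emph{cyclic} otherwise. Extend $Z$ and $p_{ij}$ symmetrically to all pairs of levels, with zeros within a factor, and let $\Pi_{uv}=Z_{uv}/d_u$.

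\begin{lemma}\label{lem:design}
The following hold with probability tending to one.
\begin{enumerate}
\item[(a)] $d_v/2\le N_v\le2\Upsilon d_v$ for all $v$.
\item[(b)] $d_v/(2S)\le(\Pi^t)_{uv}\le2\Upsilon^td_v/S$ whenever $u,v$ belong to the same factor.
\item[(c)] For $2\le 2k<t$, there are at most $(d_Ad_B)^k\log S$ cyclic closed walks of length $2k$, and at most $q^{-1}d^{1-k}(d_Ad_B)^k\log S$ acyclic ones.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_w\in[0,\Upsilon]$ be nonrandom. Since $d$ grows like a power of $S$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\Bigl|\frac1{d_u}\sum_wc_w(Z_{uw}-p_{uw})\Bigr|\le K\sqrt{\frac{\log S}{d}}
\end{equation}
except with probability $S^{-3}$. Taking $c_w=1$ and a union bound proves (a).

For (b), write $\Pi=\bar\Pi+F$ with $\bar\Pi=\e(\Pi)$. For a matrix $B$ put $|B|_\circ=\max_{uv}S|B_{uv}|/d_v$. Under (a),
$$\sum_w|F_{uw}|\le3\Upsilon\qquad\text{and}\qquad\sum_wd_w|F_{wv}|\le3\Upsilon d_v,$$
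and the same holds for $\bar\Pi$. So multiplying $B$ on either side by $F$ or $\bar\Pi$ increases $|B|_\circ$ by a factor of at most $3\Upsilon$. Each of $S(F\bar\Pi)_{uv}/d_v$ and $S(\bar\Pi F)_{uv}/d_v$ is a sum of the form in~\eqref{eq:bern}. A union bound gives $|F\bar\Pi|_\circ+|\bar\Pi F|_\circ=o(1)$. In the expansion of $(\bar\Pi+F)^t$, every product other than $\bar\Pi^t$ and $F^t$ contains $F\bar\Pi$ or $\bar\Pi F$, and so it is $o(1)$ in this norm.

For $F^t$ we use the matrix Bernstein inequality \citep[Theorem 1.6]{tropp}. Let $B_k$ be independent centered $R\times C$ matrices of norm at most one, such that $\sum_k\e(B_kB_k^\tran)$ and $\sum_k\e(B_k^\tran B_k)$ have norm at most $V$. Then
$$\Pr\Bigl(\Bigl\|\sum_kB_k\Bigr\|\ge x\Bigr)\le(R+C)\exp\Bigl(-\frac{x^2}{2V+2x/3}\Bigr).$$
Apply this to the matrix $(Z_{ij}-p_{ij})$, with one summand per cell and $V=\Upsilon\max(d_A,d_B)$. It shows that $\diag(d_v)^{1/2}F\diag(d_v)^{-1/2}$ has norm at most $K\sqrt{\log(S)/d}$ with probability tending to one. Hence $(F^t)_{uv}=o(1/S)$ for $u,v$ in the same factor. For such pairs $S(\bar\Pi^t)_{uv}/d_v\in[1,\Upsilon^t]$, which proves (b).

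For (c), classify walks by the pattern of coincidences among their vertices. There are boundedly many patterns. A pattern with $r\le k$ distinct rows, $c\le k$ distinct columns and $n$ distinct edges occurs at most $R^rC^c(\Upsilon q)^n$ times in expectation. Recall that $q\le1$, $Rq=d_B$ and $Cq=d_A$. A cyclic pattern has $n\ge r+c$, so its expectation is at most $Kd_B^rd_A^c\le K(d_Ad_B)^k$. An acyclic pattern uses each edge at least twice, so $n=r+c-1\le k$. Its expectation is at most
$$Kq^{-1}d_B^rd_A^c\le Kq^{-1}d_Ad_B\max(d_A,d_B)^{k-1}=Kq^{-1}d^{1-k}(d_Ad_B)^k.$$
Markov's inequality proves (c).
\end{proof}

The event in Lemma~\ref{lem:design} involves only $Z$. On that event the rest of the proof is deterministic.

\begin{lemma}\label{lem:long}
On the event of Lemma~\ref{lem:design}, for admissible weights and variances and all $u,v$,
$$(Q^tG)_{vu}-\frac1{R\lambda_A+C\lambda_B}\lesssim\frac1S.$$
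\end{lemma}

\begin{proof}
Let $P$ be the stochastic matrix with entries $W_{uv}/W_u$, and write $\osc(g)=\max_vg_v-\min_vg_v$. We first show by Doeblin's argument that every vector $g$ satisfies
\begin{equation}\label{eq:osc}
\osc(g)\lesssim\|g-Pg\|_\infty .
\end{equation}
Entrywise, $\Pi/(2\Upsilon L^2)\le P\le2L^2\Pi$. By Lemma~\ref{lem:design}(b), all entries of the row block of $P^t$ are at least $c/R$, where $c=(2\Upsilon L^2)^{-t}/2$. So $P^t$ contracts the oscillation over rows by the factor $1-c$. Also $\|g-P^tg\|_\infty\le t\|g-Pg\|_\infty$. The oscillation of $g$ over rows is therefore at most $2t\|g-Pg\|_\infty/c$. Each $g_j$ is within $\|g-Pg\|_\infty$ of an average of row values, and~\eqref{eq:osc} follows.

Now let $g$ be column $u$ of the symmetric matrix $Q^tG=\sum_{k\ge t}Q^kD^{-1}$. Put $\lambda_+=R\lambda_A+C\lambda_B$ and $\epsilon=\max_v\lambda_v/D_v$. Then $\epsilon\lesssim1/d$ and $\epsilon/\lambda_+\lesssim1/S$. By symmetry and~\eqref{eq:basic},
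\begin{equation}\label{eq:avg}
\sum_v\lambda_vg_v=(Q^t\bone)_u\in[1-t\epsilon,1].
\end{equation}
Since $g\ge0$, this implies $\|g\|_\infty\le1/\lambda_++\osc(g)$. Next,
$$0\le(g-Qg)_v=(Q^t)_{vu}/D_u\le(P^t)_{vu}/D_u\lesssim1/S,$$
and $\|Pg-Qg\|_\infty\le\epsilon\|g\|_\infty$. So~\eqref{eq:osc} gives $\osc(g)\lesssim1/S+\osc(g)/d$. As $d$ grows like a power of $S$, we get $\osc(g)\lesssim1/S$. Combining this with~\eqref{eq:avg} proves the lemma.
\end{proof}

Summing over rows, the closed walks of length at least $t$ contribute
\begin{equation}\label{eq:longsum}
\lambda_A\sum_i(Q^tG)_{ii}=\xi_A+O(S^{o(1)}R/S)
\end{equation}
to $\nu_A$. A closed walk of length $2k<t$ from a row has mass $\lesssim d_A^{-1}(d_Ad_B)^{-k}$. By Lemma~\ref{lem:design}(c), the contributions to $\nu_A$ of the cyclic and the acyclic walks of length $2k$ are respectively
\begin{equation}\label{eq:short}
\lesssim\frac RS\qquad\text{and}\qquad\lesssim\frac RS\,q^{-1}d^{1-k}.
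\end{equation}
Walks of lengths $0$ and $2$ contribute exactly $\nu_A^{(0)}$ and $\delta_A$. Hence
$$\Delta_A-\xi_A-\delta_A\lesssim\frac RS+\frac{R}{Sqd}.$$
Admissibility and Lemma~\ref{lem:design}(a) give $Rd/S\lesssim\xi_A$ and $R/(Sq)=S/(d_A^2d_B)\lesssim\delta_A$. This proves~\eqref{eq:lead}.

For~\eqref{eq:corr} we use the computation tree, following \citet{mjw}. The nodes of $\mathcal T_i$ are the nonbacktracking walks from $i$ of length at most $s$, each joined to its one-step extensions. A node inherits $D_v$ from its endpoint, and an edge inherits its weight. Let $T_i$ be the matrix on $\mathcal T_i$ with these diagonal entries and with off diagonal entries $-W_{uv}$. Eliminating nodes from the leaves to the root gives the recursion~\eqref{eq:bp}. So term $i$ of the sum defining $\nu_A^{(s)}$ is the root entry of $T_i^{-1}$, which is the total mass of the closed walks from the root of $\mathcal T_i$.

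Mapping nodes to their endpoints sends these walks injectively to closed walks from $i$ in the design, and it preserves mass. Call the image $\mathcal B_i$. It contains every acyclic closed walk from $i$ of length at most $2s$, because the tree used by such a walk embeds in $\mathcal T_i$. The walks of length below $t$ that are missing from $\mathcal B_i$ are thus cyclic, or acyclic with $k\ge s+1$. By~\eqref{eq:short}, together they contribute $\lesssim(R/S)(1+q^{-1}d^{-s})$ to $\nu_A$.

It remains to bound the long walks in $\mathcal B_i$. On $\mathcal T_i$, write the matrix with entries $W_{uw}/\sqrt{D_uD_w}$ as $B+B^\tran$, where column $u$ of $B$ is supported on the children of $u$. These columns have disjoint supports, and their squared norms are at most $\epsilon_1=\max_{uw}W_{uw}/D_w\lesssim1/d$. So $\|B+B^\tran\|\le2\sqrt{\epsilon_1}$. The walks in $\mathcal B_i$ of length at least $t$ therefore have total mass at most
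$$D_i^{-1}\sum_{k\ge t}(2\sqrt{\epsilon_1})^k\lesssim d^{-t/2}\le1/S.$$
They contribute $\lesssim R/S$ to $\nu_A^{(s)}$. With~\eqref{eq:longsum} this proves~\eqref{eq:corr}. Finally, \eqref{eq:sweeps} implies $d^s\ge RC/S$.

\subsection{Proof of Corollary~\ref{cor:order}}\label{pf:order}

Condition on a design satisfying Lemma~\ref{lem:design}(a). Then $\Gamma_A\le KR^2C/S^2$, and Appendix~\ref{pf:iff} gives $\delta_A=O_p(R^2C/S^2)$. In the other direction, $\delta_A\ge\sum_{ij}W_{ij}^2/(Kd_A^2d_B)$, and the sum has mean at least $S/K$. Its terms are bounded, and two of them are independent unless they share a row or a column. Its variance is thus at most $KS(d_A+d_B)=o(S^2)$, and Chebyshev's inequality gives $\delta_A\asymp_pR^2C/S^2$.

The order of $\Delta_A$ follows from~\eqref{eq:lead} and $\xi_A\asymp R/(R+C)$. The last claim follows from $\Delta_A+\Delta_B=(1+o_p(1))(1+\delta_A+\delta_B)$.

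\subsection{Proof of Theorem~\ref{thm:est}}\label{pf:est}

The design may be disconnected, so~\eqref{eq:osc} is not available. In its place we show that the columns of $G$ vary slowly along the observations. Sums and maxima over $ij$ below are over observed cells. Let $\omega_v$ be the sum of $1/m_{ij}$ over the observations of level $v$. Then
\begin{equation}\label{eq:omega}
\omega_v\ge1,\qquad\frac12\sum_v\omega_v=\sum_{ij}\frac1{m_{ij}}\le\sum_{ij}\Bigl(\frac1{N_i}+\frac1{N_j}\Bigr)=R+C.
\end{equation}
For $f\in\real^N$ put $\|f\|_*=\max_{ij}m_{ij}^{1/2}|f_{ij}|$.

\begin{lemma}\label{lem:green}
For every design, all admissible weights and variances, and all $f\in\real^N$ and $z\in\real^{R+C}$,
$$\|G(\nabla^\tran f+z)\|_\infty\lesssim\|f\|_*+\max_v|z_v|/\omega_v.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be column $v$ of $G$. It suffices to show that $\sum_u\omega_u\gamma_u\lesssim1$ and $\sum_{ij}m_{ij}^{-1/2}|\gamma_i-\gamma_j|\lesssim1$. By~\eqref{eq:basic}, $\gamma\ge0$ and $\sum_u\gamma_u\le L$. Since $G^{-1}\gamma$ is a coordinate vector, $\sum_wW_{uw}\gamma_w\le D_u\gamma_u$ for all $u$. Writing $w\sim u$ for neighbors,
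\begin{align*}
\sum_u\omega_u\gamma_u=\sum_{ij}\frac{\gamma_i+\gamma_j}{m_{ij}}
&\le\sum_u\frac1{N_u}\sum_{w\sim u}(\gamma_u+\gamma_w)\\
&\le\sum_u\Bigl(1+\frac{LD_u}{N_u}\Bigr)\gamma_u\lesssim1 .
\end{align*}

For the second sum we use a logarithmic test function, as in \citet{moser}. Let $\psi_u=\log(1+N\gamma_u)\ge0$. Since $\psi^\tran G^{-1}\gamma=\psi_v$, the mean value theorem gives
$$\sum_{ij}\frac{W_{ij}(\gamma_i-\gamma_j)^2}{N^{-1}+\gamma_i+\gamma_j}\le\sum_{ij}W_{ij}(\gamma_i-\gamma_j)(\psi_i-\psi_j)\le\psi_v\le\log(1+NL).$$
By the Cauchy--Schwarz inequality and the first bound,
$$\Bigl(\sum_{ij}\frac{|\gamma_i-\gamma_j|}{m_{ij}^{1/2}}\Bigr)^2\le L\log(1+NL)\sum_{ij}\frac{N^{-1}+\gamma_i+\gamma_j}{m_{ij}}\lesssim1.\qedhere$$
\end{proof}

Next we bring in the covariates. Let $x_\ell$ be column $\ell$ of $\cx$. Divide each cell variable by $\sqrt{N/(R+C)}$, which exceeds one for large $N$. This leaves the linear predictors unchanged and only magnifies errors in $\beta$. For a cell variable we then have $\|x_\ell\|^2\le K(R+C)$ and, by (C3), $\|x_\ell\|_*\lesssim1$. Condition (C2) now holds with $n_\ell=R+C$ for these variables, and we use that value from here on.

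A row or column variable can be written as $x_\ell=\nabla r_\ell$, where $r_\ell$ is bounded and supported on the $n_\ell$ levels of its factor. For $z\in\real^{R+C}$ define the norm
$$[z]=\min_{z=\nabla^\tran f'+z'}\Bigl(\|f'\|_*+\max_v\frac{|z'_v|}{\omega_v}\Bigr)+\max_\ell\frac{|r_\ell^\tran z|}{n_\ell}.$$
The last maximum is over row and column variables, and is zero if there are none. Taking $f'=0$ shows that $[z]\le K\|z\|_\infty$.

\begin{lemma}\label{lem:stable}
Assume (C2) and (C3), with admissible weights and variances. Then the system
\begin{equation}\label{eq:lin}
\begin{split}
\cx^\tran\cw(\cx\alpha+\nabla g)&=\cx^\tran f,\\
\nabla^\tran\cw(\cx\alpha+\nabla g)+\Lambda g&=\nabla^\tran f+z
\end{split}
\end{equation}
has a unique solution, and $\|\alpha\|+\|g\|_\infty\lesssim\|f\|_*+[z]$. Its coefficient matrix $\mathcal H$ satisfies
$$(\mathcal H^{-1})_{\ell\ell}\lesssim\frac1{\min(R,C)},\qquad(\mathcal H^{-1})_{vv}\lesssim\frac1{N_v}+\frac1{\min(R,C)}.$$
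\end{lemma}

\begin{proof}
Put $\epsilon=\|f\|_*+[z]$ and let $f',z'$ attain the minimum in $[z]$. Define $h_0=G(\nabla^\tran f+z)$ and $h_\ell=G\nabla^\tran\cw x_\ell$. Lemma~\ref{lem:green} gives $\|h_0\|_\infty\lesssim\epsilon$, and it gives $\|h_\ell\|_\infty\lesssim1$ for cell variables. For the other variables $h_\ell=r_\ell-G\Lambda r_\ell$, which is bounded because $G\Lambda$ is stochastic.

The second equation in~\eqref{eq:lin} says that $g=h_0-\sum_\ell\alpha_\ell h_\ell$. The first then becomes $J\alpha=y$, where
$$J_{\ell k}=x_\ell^\tran\cw(x_k-\nabla h_k),\qquad y_\ell=x_\ell^\tran(f-\cw\nabla h_0).$$
The matrix $J$ is symmetric, and
\begin{align*}
\alpha^\tran J\alpha&=\min_g\bigl\{(\cx\alpha-\nabla g)^\tran\cw(\cx\alpha-\nabla g)+g^\tran\Lambda g\bigr\}\\
&\ge L^{-1}\alpha^\tran\cx^\tran(I_N+\nabla\nabla^\tran)^{-1}\cx\alpha .
\end{align*}
So $J\succeq L^{-2}\diag(n_\ell)$ by (C2).

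We claim that $J_{\ell k}\lesssim n_\ell$ and $y_\ell\lesssim n_\ell\epsilon$. For a row or column variable $\ell$, this follows from the identities
$$J_{\ell k}=r_\ell^\tran\Lambda h_k,\qquad y_\ell=r_\ell^\tran(\Lambda h_0-z).$$
Now let $\ell$ be a cell variable. We have $J_{kk}\lesssim R+C$ for every $k$, by the case just treated or by $J_{kk}\le x_k^\tran\cw x_k$. Hence $|J_{\ell k}|\le(J_{\ell\ell}J_{kk})^{1/2}\lesssim n_\ell$. Also
$$y_\ell=x_\ell^\tran f-(\nabla h_\ell)^\tran(f+f')-h_\ell^\tran z'.$$
Because $\nabla h_\ell$ is a weighted ridge fit to $x_\ell$, we have $\|\nabla h_\ell\|\lesssim\|x_\ell\|\lesssim\sqrt{R+C}$. By~\eqref{eq:omega}, $\|f\|+\|f'\|\le\epsilon\sqrt{R+C}$ and $\|z'\|_1\le2\epsilon(R+C)$. This proves the claim.

The $p\times p$ matrix $\diag(n_\ell)^{-1}J$ thus has entries $\lesssim1$ and determinant at least $L^{-2p}$. Cramer's rule gives $\|\alpha\|\lesssim\epsilon$, and then $\|g\|_\infty\lesssim\epsilon$. By block inversion, the upper block of $\mathcal H^{-1}$ is $J^{-1}$, and
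$$(\mathcal H^{-1})_{vv}=G_{vv}+\sum_{\ell,k}(h_\ell)_v(J^{-1})_{\ell k}(h_k)_v.$$
We have $\|J^{-1}\|\lesssim1/\min(R,C)$, and $G_{vv}\lesssim1/N_v$ by Lemma~\ref{lem:diag}.
\end{proof}

We now prove the theorem. All random bounds below hold with probability tending to one, on events that do not depend on $\theta$. Write $g^0=(a^0,-b^0)$, and let $\eta^0$ and $\cw^0$ be the true linear predictor and weights. We have $\|\eta^0\|_\infty\le K\sqrt{\log N}$.

\medskip\noindent\emph{Step 1: the true effects are small in the norm $[\,\cdot\,]$.}
Write $(a^0,0)=\nabla^\tran f'+z'$ with
$$f'_{ij}=a^0_i/N_i,\qquad z'_i=0,\qquad z'_j=\sum_iZ_{ij}a^0_i/N_i.$$
Then $\|f'\|_*\lesssim m^{-1/2}$. The Gaussian variable $z'_j$ has variance at most $K\omega_j/m\le K\omega_j^2/m$. The Gaussian variable $r_\ell^\tran(a^0,0)/n_\ell$ has variance at most $K/R\le K/m$. A union bound, and the same argument for columns, give
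\begin{equation}\label{eq:effects}
[(a^0,0)]+[(0,b^0)]\lesssim m^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 2: the linear effect of the noise.}
Let $\varepsilon=\cy-\pi(\eta^0)$, where $\cy$ is the vector of responses. Let $(\alpha^1,g^1)$ solve~\eqref{eq:lin} with $\cw=\cw^0$, $\Lambda=I$, $f=\varepsilon$ and $z=0$. Given the effects, each coordinate of this solution has the form $c^\tran\varepsilon$, where $c^\tran\cw^0c$ is at most the corresponding diagonal entry of $\mathcal H^{-1}$. Hoeffding's inequality, a union bound and Lemma~\ref{lem:stable} give
$$\|\alpha^1\|^2\lesssim\frac1{\min(R,C)},\qquad (g_v^1)^2\lesssim\frac1{N_v}+\frac1{\min(R,C)}.$$
Now $m\le m_{ij}\le\min(R,C)$. So $\|\alpha^1\|+\|g^1\|_\infty\lesssim m^{-1/2}$, and $\zeta=\cx\alpha^1+\nabla g^1$ satisfies $\zeta_{ij}^2\lesssim1/m_{ij}$. Since $\pi''$ is bounded, the Taylor remainder
$$f^1=\pi(\eta^0)+\cw^0\zeta-\pi(\eta^0+\zeta)$$
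has $\|f^1\|_*\lesssim m^{-1/2}$.

\medskip\noindent\emph{Step 3: part (a).}
Let $\pi_*$ agree with $\pi$ for $|\eta|\le(\log N)^{2/3}$ and follow its tangent lines outside that interval. In~\eqref{eq:pql}, replace $\log(1+e^\eta)$ by an antiderivative of $\pi_*$. Since $\cx$ has full rank, the new criterion is strongly convex. Its minimizer $(\hat\beta,\hat g)$, with $\hat g=(\hat a,-\hat b)$, satisfies
\begin{equation}\label{eq:score}
\cx^\tran(\cy-\pi_*(\hat\eta))=0,\qquad\nabla^\tran(\cy-\pi_*(\hat\eta))=\Lambda_\theta\hat g,
\end{equation}
where $\Lambda_\theta=\phi\Lambda$. Write $\pi_*(\hat\eta)-\pi_*(\eta^0+\zeta)=\cw(\hat\eta-\eta^0-\zeta)$, where $\cw$ holds secant slopes of $\pi_*$. After enlarging $L$, these slopes and $\Lambda_\theta$ are admissible whatever the value of $\hat\eta$. Because $\pi_*=\pi$ at $\eta^0+\zeta$,
$$\cy-\pi_*(\hat\eta)=(\varepsilon-\cw^0\zeta)+f^1-\cw(\hat\eta-\eta^0-\zeta).$$
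By Step 2, $\cx^\tran(\varepsilon-\cw^0\zeta)=0$ and $\nabla^\tran(\varepsilon-\cw^0\zeta)=g^1$. So $\alpha=\hat\beta-\beta^0-\alpha^1$ and $g=\hat g-g^0-g^1$ solve~\eqref{eq:lin} with
$$f=f^1,\qquad z=g^1-\Lambda_\theta(g^0+g^1).$$
Steps 1 and 2 give $\|f\|_*+[z]\lesssim m^{-1/2}$, and Lemma~\ref{lem:stable} gives the bound in (a). By (C1) that bound tends to zero, so $\hat\eta$ lies where $\pi_*=\pi$. We have therefore found a stationary point of the strictly convex criterion~\eqref{eq:pql}, and it is the unique minimizer.

\medskip\noindent\emph{Step 4: dependence on $\theta$.}
Subtract~\eqref{eq:score} at two points $\theta,\theta'\in\Theta$. The difference of the fits solves~\eqref{eq:lin} with secant weights, $\Lambda=\Lambda_\theta$, $f=0$ and $z=(\Lambda_{\theta'}-\Lambda_\theta)\hat g(\theta')$. By (a) and~\eqref{eq:effects}, $[z]\lesssim m^{-1/2}\|\theta-\theta'\|$. Thus
\begin{equation}\label{eq:lip}
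\|\hat\beta(\theta)-\hat\beta(\theta')\|+\|\hat g(\theta)-\hat g(\theta')\|_\infty\lesssim m^{-1/2}\|\theta-\theta'\|.
\end{equation}

\medskip\noindent\emph{Step 5: part (b).}
Let $\Phi(\theta)$ hold the logarithms of the three right hand sides in~\eqref{eq:fixed}, and let $\tilde\Phi$ be its approximate version. We examine the numerators and the denominators in turn.

By (a), $\|\hat a\|^2/R$ and $\|\hat b\|^2/C$ converge in probability to the true variances, uniformly on $\Theta$. The third numerator equals $\sum_{ij}\exp((1-2Y_{ij})\hat\eta_{ij})$. At $\eta^0$ the terms of this sum are conditionally independent, have mean one, and are at most $N^{o(1)}$. By Chebyshev's inequality and (a), the sum is $N(1+o_p(1))$ uniformly on $\Theta$. By~\eqref{eq:lip}, the logarithms of all three numerators have Lipschitz constant $\lesssim m^{-1/2}$.

Lemma~\ref{lem:diag} gives $\nu_A\lesssim R/m$. The tree representation in Appendix~\ref{pf:sampled} holds for any design and gives $\nu_A^{(s)}\le\nu_A$. Also $\xi_A\le1\le R/m$. Each of $G^{-1}$ and $T_i$ is a combination of fixed positive semidefinite matrices whose coefficients are the weights and $\lambda_A,\lambda_B$. If every coefficient changes by a factor in $[e^{-\epsilon},e^\epsilon]$, then $\nu_A$, $\nu_A^{(s)}$ and $\xi_A$ change by factors in $[e^{-2\epsilon},e^{2\epsilon}]$. By~\eqref{eq:lip} and $|(\log\pi')'|\le1$, moving from $\theta$ to $\theta'$ makes such a change with $\epsilon\le2\|\theta-\theta'\|$. So $\nu_A/R$ and $\tilde\nu_A/R$ have size and Lipschitz constant $\lesssim1/m$, and the same holds for columns. Since $R+C\le2N/m$, the three denominators are asymptotic to $R$, $C$ and $N$, and their logarithms have Lipschitz constant $\lesssim1/m$.

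Both $\Phi$ and $\tilde\Phi$ therefore map $\Theta$ into an $o_p(1)$ neighborhood of $\theta^0$ and have Lipschitz constant $\lesssim m^{-1/2}$. The contraction mapping theorem proves (b).

\medskip\noindent\emph{Step 6: part (c).}
Let $E=\Phi(\tilde\theta)-\tilde\Phi(\tilde\theta)$. The numerators cancel in $E$, and the bounds on the denominators give
$$\|E-(E_A,E_B,0)\|\lesssim(|E_A|+|E_B|)/m.$$
Next, $\hat\theta-\tilde\theta-E=\Phi(\hat\theta)-\Phi(\tilde\theta)$ has norm $\lesssim m^{-1/2}\|\hat\theta-\tilde\theta\|$. So $\|\hat\theta-\tilde\theta\|\le2\|E\|$ for large $N$, and the bound on $\hat\theta-\tilde\theta$ in (c) follows. The bound for $\hat\beta$ then follows from~\eqref{eq:lip}.

\subsection{Proof of Corollary~\ref{cor:est}}\label{pf:corest}

Conditions (C1) and (C3), and $N\asymp S$, follow from Lemma~\ref{lem:design}(a). For (C2) we use the matrix Chernoff bound \citep[Theorem 1.1]{tropp}. Suppose that independent positive semidefinite $n\times n$ matrices have norm at most $B$, and that their sum has mean at least $qI$. Then the sum is at least $(q/2)I$, except with probability at most $ne^{-q/(8B)}$.

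Let $\mathcal E\subset\real^{RC}$ be spanned by the row indicators, the column indicators and the doubly centered cell variables. Let $U_{ij}^\tran$ be the rows of a matrix whose columns are an orthonormal basis of $\mathcal E$. By nondegeneracy,
$$\|U_{ij}\|^2\le\frac1R+\frac1C+\frac K{RC}\le\frac{Kq}d.$$
Apply the Chernoff bound to $\sum_{ij}Z_{ij}U_{ij}U_{ij}^\tran$, with sums now over the full table. With probability tending to one, $\sum_{ij}Z_{ij}\zeta_{ij}^2\ge(q/2)\sum_{ij}\zeta_{ij}^2$ for every $\zeta\in\mathcal E$.

The quadratic form of the left side of (C2) is
$$I(\alpha)=\min_{a,b}\Bigl\{\sum_{ij}Z_{ij}(x_{ij}^\tran\alpha-a_i-b_j)^2+\|a\|^2+\|b\|^2\Bigr\},$$
so we get a lower bound for it by replacing each $Z_{ij}$ by $q/2$. Let $x_{ij}^\tran\alpha=y_0+y_i+y_j+y_{ij}$ be the analysis of variance decomposition on the full table. The minimization then separates into orthogonal parts and gives
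$$4I(\alpha)\ge\min(R,C)\,y_0^2+\sum_iy_i^2+\sum_jy_j^2+q\sum_{ij}y_{ij}^2 .$$
Split $\alpha$ into its intercept, row, column and cell parts. By nondegeneracy, the last sum gives $S\|\alpha_{\rm cell}\|^2\le KI(\alpha)$. Then
$$R\|\alpha_{\rm row}\|^2\le K\Bigl(\sum_iy_i^2+R\|\alpha_{\rm cell}\|^2\Bigr)\le KI(\alpha),$$
and similarly $C\|\alpha_{\rm col}\|^2\le KI(\alpha)$. These bounds and the term in $y_0$ give $\min(R,C)\alpha_{\rm int}^2\le KI(\alpha)$. This proves (C2).

The bounds in the proof of Theorem~\ref{thm:est} are uniform over designs satisfying (C1)--(C3), so we may apply it conditionally on $Z$. By parts (a) and (b), the weights and variances at $\tilde\theta$ are uniformly within a factor $1+o_p(1)$ of the true ones. The same then holds for $\xi_A$, $\xi_B$, $\delta_A$ and $\delta_B$. For the diagonal approximation, \eqref{eq:lead} and Corollary~\ref{cor:order} give
$$E_A=(1+o_p(1))\frac{\xi_A+\delta_A}R,\qquad E_A\asymp_pE_B\asymp_p\frac1{R+C}+\frac{RC}{S^2}.$$
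Part (c) gives the first claim. The product of this order and $R^{1/2}$ tends to zero exactly when $3\rho/2+\kappa<2$. For the corrected approximation, \eqref{eq:corr} gives $|E_A|+|E_B|\lesssim1/S$, and part (c) gives the last claim.

\end{document}
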